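\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\TT{\mathbb T}
\def\t{\mathfrak t}\def\m{\mathfrak m}
\def\O{\mathcal O}\def\calP{\mathcal P}\def\calA{\mathcal A}
\def\wpi{\widetilde\pi}\def\wH{\widetilde H}

\title{Algebraicity of leaves of $\TT$-log-symplectic varieties\\ and the Poisson Dixmier--Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex Poisson variety with rational singularities, acted on by a torus $\TT$, and suppose that $X$ has a $\TT$-Pfaffian with reduced zero divisor. We prove that the orbits of $\TT$ and the log-Hamiltonian flows are smooth locally closed algebraic subvarieties, and that on a finite \'etale cover of each orbit the symplectic foliation is defined by closed $1$-forms. We deduce that the Poisson Dixmier--Moeglin equivalence holds whenever $X$ is affine, and that Bondal's conjecture on degeneracy loci holds whenever $X$ is Fano. We also give a criterion for all $\TT$-leaves to be algebraic. These two conclusions require no assumption on the singularities of the divisor or on the number of $\TT$-leaves. The Dixmier--Moeglin equivalence can fail if the divisor is not reduced.
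\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
In \cite{LM}, J.-H. Lu and M. Matviichuk deform log-canonical Poisson structures on $\CC^n$ under a nondegeneracy hypothesis called $\TT$-log-symplecticity. The hypothesis can be read off from one anticanonical section, the $\TT$-Pfaffian. In this form it makes sense on any Poisson variety, and it survives their deformations (Example~\ref{ex:LM}). It constrains the Poisson structure only in codimension at most one. We show that it nevertheless controls the symplectic leaves in every codimension, and we apply this to two problems.

The first is the question of K. Brown and I. Gordon \cite{BG} whether the primitive, rational and locally closed Poisson prime ideals of an affine Poisson algebra coincide. This is the {\it Poisson Dixmier--Moeglin equivalence}. It holds in dimension at most three and can fail in every higher dimension \cite{BLLM}. K. Goodearl \cite{Go} proved it for algebras with finitely many $\TT$-stable Poisson primes, and S. Launois and C. Lecoutre \cite{LL} for a class of iterated Poisson-Ore extensions. A $\TT$-log-symplectic variety may have infinitely many $\TT$-stable Poisson primes (Example~\ref{ex:infinite}).

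The second is the conjecture of A. Bondal \cite{Bo} that on a Fano Poisson manifold of dimension $n>2k$, the locus where the rank is at most $2k$ has a component of dimension at least $2k+1$. By work of Polishchuk \cite{Po}, Gualtieri and Pym \cite{GP}, and Druel, Pereira, Pym and Touzet \cite{DPPT}, it is known for $n\le5$ and for certain top degeneracy loci in higher dimension.

We settle both problems for $\TT$-log-symplectic varieties of every dimension. We do not prove Bondal's conjecture for arbitrary Poisson structures (see Remark~\ref{rk:limit}).

Our structure theorem can be viewed as a logarithmic counterpart of D. Kaledin's stratification of symplectic singularities \cite{Ka}. Its proof has two steps. A jet argument shows that formal Poisson vector fields span the tangent spaces of the Zariski closure of a leaf. This is a Poisson version of the method used for isosingular loci \cite{Ep,CH} and in Gromov's open-dense orbit theorem \cite{Gr}. A computation of first Poisson cohomology then identifies all such vector fields. For related computations on smooth varieties see \cite{PS,MPS,LM}.

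\subsection{Notation}
Varieties are irreducible and defined over $\CC$. Germs and flows refer to the classical topology. Throughout, $X$ is a normal variety of dimension $n$ with rational singularities, and $\pi$ is an algebraic Poisson structure on $X$. A torus $\TT$, possibly trivial, acts on $X$ preserving $\pi$. Elements of its Lie algebra $\t$ are regarded as vector fields. We write $H_h=\{h,-\}$ and $H_{\log u}=u^{-1}H_u$.

\begin{definition}\label{def:main}
We say that $X$ is {\it $\TT$-log-symplectic} if there are $\xi_1,\dots,\xi_s\in\t$, with $n-s$ even, such that the anticanonical section
\[
{\rm Pf}=\pi^{(n-s)/2}\wedge\xi_1\wedge\cdots\wedge\xi_s
\]
on the smooth locus of $X$ is non-zero and has reduced zero divisor. We denote the closure of this divisor in $X$ by $D$.
\end{definition}

For log-canonical structures this agrees with the notion in \cite{LM}. For $X$ smooth and $\TT$ trivial it is the usual notion of a log symplectic manifold \cite{PS}. From now on, $X$ is $\TT$-log-symplectic.

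A {\it local unit} at $x\in X$ is a non-zero meromorphic germ at $x$ whose divisor is supported on $D$. Let $\calP$ be the sheaf of $\CC$-linear combinations of elements of $\t$ and of the vector fields $H_{\log u}$, for local units $u$. These vector fields are holomorphic (Lemma~\ref{lm:basic}). They include the Hamiltonian ones, since one may take $u=e^h$. Let
\[
F_x\subset E_x\subset T_xX
\]
be the spaces of values at $x$ of Hamiltonian vector fields and of sections of $\calP$, respectively.

\begin{definition}
An {\it extended leaf} of $X$ is an orbit of the flows of local sections of $\calP$. A subset of $X$ is {\it invariant} if it is a union of extended leaves.
\end{definition}

Symplectic leaves are the orbits of the Hamiltonian flows, and a $\TT$-leaf is the union of the $\TT$-translates of a symplectic leaf. Thus every extended leaf is a union of $\TT$-leaves. For example, if $\TT$ is trivial and $\pi$ is a bivector field on $\mathbb P^2$ vanishing on a smooth cubic, the extended leaves are the cubic and its complement.

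\subsection{The structure of extended leaves}

\noindent{\bf Theorem A.} {\it Let $\Lambda$ be an extended leaf of a $\TT$-log-symplectic variety $X$.

1) $\Lambda$ is a smooth, irreducible, locally closed algebraic subvariety of $X$, and $T_x\Lambda=E_x$ for all $x\in\Lambda$. The rank of $\pi$ on $\Lambda$ is a constant $2r$.

2) Let $q=\dim\Lambda-2r$. There are a connected finite \'etale cover $\Lambda'\to\Lambda$ and closed regular $1$-forms $\alpha_1,\dots,\alpha_q$ on $\Lambda'$, linearly independent at every point, whose common kernel is the symplectic foliation.}

\subsection{Applications}
A Poisson prime ideal $P$ of an affine Poisson algebra $A$ is {\it primitive} if it is the largest Poisson ideal contained in some maximal ideal. It is {\it rational} if the Poisson center of ${\rm Frac}(A/P)$ is $\CC$. It is {\it locally closed} if it differs from the intersection of the Poisson primes that strictly contain it.

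\medskip
\noindent{\bf Theorem B.} {\it Let $X$ be an affine $\TT$-log-symplectic variety. For a Poisson prime ideal of $\O(X)$, the properties of being primitive, rational and locally closed are equivalent.}

\medskip
Theorem B fails for smooth generically symplectic varieties with non-reduced Pfaffian (Example~\ref{ex:sharp}).

\medskip
\noindent{\bf Theorem C.} {\it Let $X$ be $\TT$-log-symplectic. Suppose that each irreducible component of $D$ is unibranch (for instance normal) and is the zero set of a function $f_i\in\O(X)$ with $H_{\log f_i}\in\t$. Then every $\TT$-leaf of $X$ is a smooth locally closed algebraic subvariety.}

\medskip
Let $D_{2k}(\pi)\subset X$ be the locus where $\pi$ has rank at most $2k$.

\medskip
\noindent{\bf Theorem D.} {\it Let $X$ be a projective $\TT$-log-symplectic variety such that some ample Cartier divisor has support in $D$. This holds whenever $X$ is Fano. Then for $0\le2k<n$ the locus $D_{2k}(\pi)$ has an irreducible component of dimension at least $2k+1$.}

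\section{Poisson vector fields}

\subsection{Reduction to the log symplectic case}
Let $p_1,\dots,p_s$ be the coordinates on $\CC^s$, and set
\[
M=X\times\CC^s,\qquad D_M=D\times\CC^s,\qquad \wpi=\pi+\sum_{a=1}^s\xi_a\wedge\frac{\partial}{\partial p_a}.
\]
The $\xi_a$ commute and preserve $\pi$, so $\wpi$ is Poisson. It is a mixed product in the sense of \cite{LMo}. The top power of $\wpi$ is a non-zero multiple of ${\rm Pf}\wedge\partial_{p_1}\wedge\cdots\wedge\partial_{p_s}$. Hence $\omega=\wpi^{-1}$ is a closed rational $2$-form on $M$ whose only poles on the smooth locus are simple poles along $D_M$. The Hamiltonian vector fields on $M$ are
\begin{equation}\label{eq:lift}
\wH_h=H_h+\sum_a\xi_a(h)\,\frac{\partial}{\partial p_a}-\sum_a\frac{\partial h}{\partial p_a}\,\xi_a .
\end{equation}
Local units on $M$ are defined using $D_M$. Such a unit $u$ at $(x,0)$ is the product of the local unit $u(-,0)$ on $X$ and an invertible holomorphic germ.

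\begin{lemma}\label{lm:basic}
Sections of $\calP$ are holomorphic and preserve $\pi$ and $D$. The bracket of two of them is locally Hamiltonian. Locally, each of them lifts to a Poisson vector field on $M$ that commutes with all the $\partial/\partial p_a$.
\end{lemma}

\begin{proof}
A holomorphic vector field preserving $\wpi$ preserves its top power, so it is tangent to $D_M$. Let $f$ be an equation of $D_M$ near a point where $M$ and $D_M$ are smooth. Applying the previous sentence to Hamiltonian fields gives $\{f,\O\}\subset f\O$. So for every local unit $u$, the field $\wH_{\log u}$ is holomorphic in codimension one, and hence holomorphic by normality.

This field is locally Hamiltonian off $D_M$, so it preserves $\wpi$. The same is true of each $\xi\in\t$, except that here we use the definition of $\wpi$. Both fields are therefore tangent to $D_M$. It follows that $\{\log u,\log u'\}$ and $\xi(\log u)$ are holomorphic for all local units $u,u'$.

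Now take $u,u'$ to be pulled back from $X$. The lemma follows from \eqref{eq:lift} and the identities
\[
[H_{\log u},H_{\log u'}]=H_{\{\log u,\log u'\}},\qquad [\xi,H_{\log u}]=H_{\xi(\log u)}.\qedhere
\]
\end{proof}

In particular, for an extended leaf $\Lambda$, the Poisson germs of $M$ at all points of $\Lambda\times\CC^s$ are isomorphic.

\begin{lemma}\label{lm:etale}
For $x\in X$ there are an affine \'etale neighborhood $\rho:U\to X$ of $x$ and rational functions $u_1,\dots,u_l$ on $U$, invertible off $\rho^{-1}(D)$, with the following property. Every local unit at $x$ is a Laurent monomial in the $u_i$ times an invertible holomorphic germ.
\end{lemma}

\begin{proof}
The analytic branches of $D$ at $x$ are defined over the henselization of $\O_{X,x}$. The analytic local ring is faithfully flat over the henselization. So a divisor supported on these branches is principal analytically if and only if it is principal over the henselization. Choose the $u_i$ so that their divisors generate the lattice of such principal divisors.
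\end{proof}

\subsection{Formal Poisson vector fields}

\begin{proposition}\label{pr:H1}
Let $w\in M$ and $R=\widehat\O_{M,w}$. Every derivation $v$ of $R$ that preserves the Poisson bracket has the form
\[
v=\wH_h+\sum_j a_j\wH_{\log u_j},
\]
where $h\in R$, $a_j\in\CC$, and the $u_j$ are local units at $w$.
\end{proposition}

\begin{proof}
We may assume that $M$ is affine of positive dimension. The ring $R$ is a normal domain. The form
\[
\beta=\iota_v\omega\in\Omega^1_M\otimes{\rm Frac}(R)
\]
is closed, because $d\omega=0$ and $L_v\omega=0$. In codimension one on ${\rm Spec}\,R$, its only poles are simple poles along $D_M$. It suffices to show that $\beta=dh+\sum a_j\,d\log u_j$ with $h\in R$.

Choose a resolution $\mu:\widetilde M\to M$ such that
\[
\Sigma=\mu^{-1}(D_M\cup{\rm Sing}\,M\cup\{w\})
\]
is a simple normal crossings divisor and $C=\mu^{-1}(w)$ is a union of components of $\Sigma$. Let $\Sigma_1,\dots,\Sigma_k$ be the irreducible components of the germ of $\Sigma$ along $C$. Let $\calA^\bullet$ be the complex of sheaves on $C$, in the classical topology, of forms on the formal completion of $\widetilde M$ along $C$ with poles of finite order on $\Sigma$. Then $\beta$ pulls back to a closed global section of $\calA^1$.

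{\bf Step 1: local exactness.} Take local coordinates $t_i$ in which $\Sigma=\{t_1\cdots t_l=0\}$, and expand a local section of $\calA^1$ as
\[
\sum_m t^m\sum_i b_{m,i}\,d\log t_i.
\]
If it is closed, then for each $m\neq0$ the vector $b_m=(b_{m,i})_i$ equals $c_m m$ for a scalar $c_m$. We have $|c_m|\le\max_i|b_{m,i}|$, so $\sum_{m\ne0}c_mt^m$ is a section of $\calA^0$. Thus the zeroth cohomology sheaf of $\calA^\bullet$ is $\CC$, and the first has local basis $d\log t_1,\dots,d\log t_l$. This gives an exact sequence
\begin{equation}\label{eq:five}
0\to H^1(C,\CC)\to\mathbb H^1(C,\calA^\bullet)\xrightarrow{\ {\rm res}\ }\bigoplus_i\CC\,\Sigma_i\xrightarrow{\ c_1\ }H^2(C,\CC).
\end{equation}
Up to a non-zero constant, the last map is the Chern class, as one sees from the cocycle of transition functions of $\Sigma_i$.

{\bf Step 2: rational singularities.} Let $\O|_C$ be the sheaf-theoretic restriction of the analytic structure sheaf of $\widetilde M$. Then $H^1(C,\O|_C)=(R^1\mu_*\O)_w=0$. The exponential map on $H^0(C,\O|_C)=\O^{\rm an}_{M,w}$ is onto the invertible germs. By the exponential sequence, $H^1(C,\ZZ)=0$ and $H^1(C,\O^\times|_C)$ injects into $H^2(C,\ZZ)$.

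Hence the kernel of $c_1$ in \eqref{eq:five} is spanned by divisors that are principal near $C$. These are divisors of local units at $w$. Since $H^1(C,\CC)=0$, we can choose $a_j$ and $u_j$ so that $\beta-\sum a_j\,d\log u_j$ has zero class in $\mathbb H^1(C,\calA^\bullet)$. This means that
\[
\beta-\sum_j a_j\,d\log u_j=dh\qquad\mbox{with}\quad h\in H^0(C,\calA^0).
\]

{\bf Step 3: $h$ has no poles.} By the theorem on formal functions, $h\in\mu_*\O(N\Sigma)\otimes R\subset{\rm Frac}(R)$ for some $N$. In codimension one it can have poles only along $D_M$. A pole of $h$ of order $e\ge1$ would give a pole of $dh$ of order $e+1$. But $dh$ has at most simple poles, so $h\in R$ by normality.
\end{proof}

\subsection{Formally homogeneous subvarieties}
The next statement holds for any Poisson variety $M$.

\begin{proposition}\label{pr:jets}
Let $W\subset M$ be a closed subvariety. Let $W_0\subset W$ be a Zariski dense subset such that the Poisson algebras $\widehat\O_{M,w}$, $w\in W_0$, are all isomorphic. If $w\in W_0$ is a smooth point of $W$, then every $\tau\in T_wW$ is the value at $w$ of a derivation of $\widehat\O_{M,w}$ that preserves the bracket.
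\end{proposition}

\begin{proof}
We may assume that $M\subset\CC^N$ is closed and $w=0$. Let $g=(g_1,\dots,g_l)$ generate the ideal of $M$, and let $Q$ be a polynomial bivector field on $\CC^N$ inducing the bracket. Put $S=\CC[[z_1,\dots,z_N]]$, with maximal ideal $\m$, and
\[
J=S^l\oplus{\textstyle\bigwedge^2}{\rm Der}(S).
\]
Let $G$ be the group acting linearly on $J$ that is generated by the automorphisms of $S$ and the maps
\[
(g,Q)\mapsto(Ag,Q),\qquad (g,Q)\mapsto\Bigl(g,\,Q+\sum_i g_iB_i\Bigr),
\]
where $A\in{\rm GL}_l(S)$ and the $B_i$ are formal bivector fields. It acts on $J_j=J/\m^{j+1}J$ through an algebraic group $G_j$.

Two pairs that define isomorphic Poisson algebras $S/(g)$ lie in one $G$-orbit. Indeed, an isomorphism of the quotients lifts to an automorphism of $S$. Two $l$-tuples generating the same ideal of $S$ differ by an element of ${\rm GL}_l(S)$. Two bivector fields inducing the same bracket on $S/(g)$ differ by some $\sum g_iB_i$.

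Let $\Phi_j:W\to J_j$ be the morphism sending $w'$ to the $j$-jet of $(g(z+w'),Q(z+w'))$. It maps $W_0$ into the orbit $O_j=G_j\cdot\Phi_j(0)$, so it maps $W$ into the closure of $O_j$. An orbit is open in its closure, so $\Phi_j$ maps a neighborhood of $0$ into $O_j$. Therefore $d\Phi_j(\tau)$ is tangent to $O_j$.

Regard $\tau$ as a constant vector field. We have found $v'\in\m\,{\rm Der}(S)$, a matrix $A$ and bivector fields $B_i$ such that
\[
\tau(g)\equiv v'(g)+Ag,\qquad L_\tau Q\equiv L_{v'}Q+\sum_i g_iB_i\pmod{\m^{j+1}}.
\]
Taking $v=\tau-v'$, we see that the linear system
\begin{equation}\label{eq:system}
v(0)=\tau,\qquad v(g)=Ag,\qquad L_vQ=\sum_i g_iB_i
\end{equation}
in the unknowns $(v,A,B_i)$ is solvable modulo $\m^{j+1}$ for every $j$. These solutions, truncated modulo $\m^{j+2}$, form an inverse system of non-empty finite dimensional affine spaces. Such a system has a non-empty limit, so \eqref{eq:system} has a formal solution. The resulting $v$ descends to the required derivation of $S/(g)$.
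\end{proof}

\section{Extended leaves}

\subsection{Algebraicity}

\begin{proof}[Proof of Theorem A, part 1)]
Let $Y$ be the Zariski closure of $\Lambda$.

We first check that $Y$ is invariant. Let $x\in Y$, and take $\rho:U\to X$ and $u_1,\dots,u_l$ as in Lemma~\ref{lm:etale}. Consider the following algebraic vector fields on $U$:
\begin{equation}\label{eq:gens}
\xi\in\t,\qquad H_h\ \ (h\in\O(U)),\qquad H_{\log u_1},\ \dots,\ H_{\log u_l}.
\end{equation}
Their flows preserve $\rho^{-1}(\Lambda)$. This set is Zariski dense in $\rho^{-1}(Y)$, because $\rho$ is open. So the fields \eqref{eq:gens} preserve the ideal of $\rho^{-1}(Y)$. Every germ of $\calP$ at $x$ is a combination of them with holomorphic coefficients, so $Y$ is invariant.

The singular locus of $Y$ is then invariant too. Since $\Lambda$ is dense, it meets the smooth locus of $Y$ and hence lies in it. As $\Lambda$ is also path connected, $Y$ is irreducible.

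Fix $x\in\Lambda$. By Lemma~\ref{lm:basic}, Proposition~\ref{pr:jets} applies to
\[
W=Y\times\CC^s,\qquad W_0=\Lambda\times\CC^s,\qquad w=(x,0).
\]
So every vector in $T_wW$ is the value of a formal Poisson vector field on $M$. By Proposition~\ref{pr:H1} and \eqref{eq:lift}, the projection of such a value to $T_xX$ lies in $E_x$. Hence $T_xY\subset E_x$, and equality holds because $Y$ is invariant.

The smooth points of $\rho^{-1}(Y)$ at which the fields \eqref{eq:gens} span the tangent space form a Zariski open set. Its image $Y_0$ is Zariski open in $Y$ and contains $x$. Every extended leaf meets $Y_0$ in an open subset, and $Y_0$ is connected, so $Y_0\subset\Lambda$. Since $x\in\Lambda$ was arbitrary, $\Lambda$ is Zariski open in $Y$. The rank of $\pi$ is constant on $\Lambda$ because the flows preserve $\pi$.
\end{proof}

\subsection{The transverse structure}

\begin{proof}[Proof of Theorem A, part 2)]
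Let $F\subset T\Lambda$ be the tangent bundle of the symplectic foliation, and let $N=T\Lambda/F$.

Given $x\in\Lambda$, choose sections of $\calP$ whose values form a basis of $T_x\Lambda$. Composing their flows identifies the germ of $(X,D)$ at $x$ with the product of $(\Lambda,x)$ and a transverse slice. So the branches of $D$ at the points of $\Lambda$ form a finite covering of $\Lambda$, which is empty if $\Lambda\not\subset D$. This covering is the reduced preimage of $\Lambda$ in the normalization of $D$, so it is algebraic. Choose a connected finite \'etale cover $\Lambda'\to\Lambda$ over which it is trivial. By the product decomposition, the divisors of local units then form a constant lattice $\Gamma$ along $\Lambda'$.

For $\gamma\in\Gamma$, the class of $H_{\log u}$ in $N$ does not depend on the choice of a local unit $u$ with divisor $\gamma$. We obtain a holomorphic section of $N$ over $\Lambda'$. It is algebraic over $\CC(\Lambda')$ by Lemma~\ref{lm:etale}, and it is single valued, so it is regular. Together with the action of $\t$, these sections define a map of algebraic vector bundles
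\[
e:V\otimes\O_{\Lambda'}\longrightarrow N,\qquad V=(\Gamma\otimes\CC)\oplus\t.
\]
It is surjective by part 1).

We claim that $\ker e$ is a constant subbundle. A local section $v$ of $\calP$ preserves $F$, so it acts on sections of $N$ by the Lie bracket. By Lemma~\ref{lm:basic}, this action kills $e(b)$ for every $b\in V$. Let $(b_i)$ be a basis of $V$. If $\sum\sigma_i\,e(b_i)=0$ for functions $\sigma_i$, it follows that $\sum v(\sigma_i)\,e(b_i)=0$. Such $v$ span $T\Lambda$, so $\ker e$ is stable under all differentiation. This proves the claim.

We can therefore choose $b_1,\dots,b_q\in V$ whose images form a global frame of $N$. Let $\alpha_1,\dots,\alpha_q$ be the dual frame of $N^*\subset\Omega^1_{\Lambda'}$. Each $\alpha_j$ takes constant values on sections of $\calP$, and it vanishes on their brackets, which are Hamiltonian. Since these sections span $T\Lambda$, we get $d\alpha_j=0$.
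\end{proof}

\begin{proof}[Proof of Theorem C]
By the hypothesis on $D$, some power of any local unit is a Laurent monomial in the $f_i$ times an invertible germ. So $\calP$ is spanned by $\t$ and the Hamiltonian vector fields. The extended leaves are then the $\TT$-leaves, and Theorem A applies.
\end{proof}

\section{The Poisson Dixmier--Moeglin equivalence}

\subsection{Foliations defined by closed forms}
The next proposition is in the spirit of the openness theorem of Bombieri, Masser and Zannier \cite{BMZ}, but its proof needs no transcendence result.

\begin{proposition}\label{pr:dense}
Let $U$ be a smooth affine variety. Let $\mathcal F$ be the foliation defined by closed regular $1$-forms $\alpha_1,\dots,\alpha_q$ that are linearly independent at every point. Suppose that $\mathcal F$ has no non-constant rational first integral. Then there is a dense Zariski open $U_0\subset U$ such that the leaf through every point of $U_0$ is Zariski dense in $U$.
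\end{proposition}

\begin{proof}
There are a connected commutative algebraic group $G$ and a morphism $\varphi:U\to G$ such that each $\alpha_j$ is the pullback of an invariant form \cite{FW}. We recall why. The Albanese map from $U$ to a semi-abelian variety $G_0$ is an isomorphism on $H^1(-,\CC)$. Since $U$ is affine, it lifts to the universal vector extension $G_1$ of $G_0$. The invariant forms on $G_1$ represent all of $H^1(G_0,\CC)$ \cite[\S10.1]{De}. So each $\alpha_j$ differs from the pullback of an invariant form by some $dg_j$ with $g_j\in\O(U)$, and we take $G=G_1\times\CC^q$.

Let $\mathfrak g^*$ be the space of invariant $1$-forms on $G$. For $y\in U$, set
\[
B_y=\{\eta\in\mathfrak g^*:\ \varphi^*\eta\mbox{ restricts to zero on the leaf through }y\}.
\]
This subspace is defined by the equations
\[
\bigl(v_1\cdots v_k\langle\varphi^*\eta,v_0\rangle\bigr)(y)=0,
\]
where $k\ge0$ and the $v_i$ are regular vector fields tangent to $\mathcal F$. The equations are linear in $\eta$, with coefficients regular in $y$. So on a dense Zariski open set $U_0$, the assignment $y\mapsto B_y$ is a morphism to a Grassmannian. It is constant along leaves, so by hypothesis it takes a single value $B$.

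Suppose that the leaf through some $y\in U_0$ has Zariski closure $V\ne U$. At a smooth point $x$ of $V$, the conormal space of $V$ is a non-zero subspace of the span of the $\alpha_j(x)$. Using this basis, we get a rational map from $V$ to a Grassmannian of $\CC^q$. Choose local coordinates that include $t_1,\dots,t_q$ with $\alpha_j=dt_j$. Since $V$ is a union of leaves, it is defined by equations in the $t_j$ alone, so our map is constant along leaves. One leaf is dense in $V$, so the map is constant. Hence some non-zero constant combination $\beta=\varphi^*\eta$ of the $\alpha_j$ restricts to zero on $V$.

Let $K\subset G$ be the subgroup generated by $\varphi(V)-\varphi(y)$. It is closed and connected, and for large $m$ it is the image of the map
\[
V^{2m}\to G,\qquad (x_i,x_i')_{i\le m}\mapsto\sum_i\bigl(\varphi(x_i)-\varphi(x_i')\bigr).
\]
The pullback of $\eta$ under this map is a signed sum of copies of $\beta|_V=0$. So $\eta$ restricts to zero on $K$, and it descends to $G/K$.

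Let $\psi:U\to G/K$ be the map induced by $\varphi$. It is constant on $V$, so all invariant forms of $G/K$ belong to $B_y=B$. Therefore $\psi$ is constant along every leaf that meets $U_0$, and so $\psi$ is constant. This gives $\beta=\psi^*\eta=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem B}
In any complex affine Poisson algebra, locally closed Poisson primes are primitive, and the primitive ones are exactly the rational ones (see \cite{BG} and \cite[Theorem 3.2]{BLLM}). It remains to prove that a primitive ideal $P$ of $\O(X)$ is locally closed.

The zero set $V$ of $P$ is the Zariski closure of a symplectic leaf \cite{BG}. Let $\Lambda$ be the extended leaf containing this leaf. By Theorem A, $V\cap\Lambda$ is open and dense in $V$.

Let $U$ be a smooth irreducible affine open subset of the preimage of $V$ in $\Lambda'$. Then $U\to V$ is \'etale, and the restrictions of the $\alpha_j$ define the symplectic foliation of $U$. After shrinking $U$, a subset of them is a frame of the conormal bundle of this foliation.

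A rational first integral on $U$ is algebraic over $\CC(V)$, and the coefficients of its minimal polynomial lie in the Poisson center of $\CC(V)$. As $P$ is rational, the first integral is constant. Proposition~\ref{pr:dense} now gives a dense open $U_0\subset U$. Its image $V_0\subset V$ is a dense open set, and the symplectic leaf through each point of $V_0$ is Zariski dense in $V$.

A proper closed Poisson subvariety of $V$ is a union of symplectic leaves, so it does not meet $V_0$. Hence every Poisson prime strictly containing $P$ contains the ideal of $V\setminus V_0$. That ideal strictly contains $P$, so $P$ is locally closed. \qed

\section{Degeneracy loci}

\subsection{Proof of Theorem D}
The strategy extends the treatment of strata of corank one in \cite{GP} and \cite[Theorem 4.3]{DPPT}. Theorem A supplies the transverse volume form needed in arbitrary corank.

If $D_{2k}(\pi)=X$, there is nothing to prove. Otherwise, choose $Y$ minimal among the closed irreducible invariant subsets of $X$ that are not contained in $D_{2k}(\pi)$. Let $\Lambda$ be the extended leaf through a point of $Y\setminus D_{2k}(\pi)$. Its rank $2r$ is at least $2k+2$.

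By minimality, $\Lambda$ is dense in $Y$, so by Theorem A it is open in $Y$. The components of $Y\setminus\Lambda$ are closed and invariant, so by minimality again they lie in $D_{2k}(\pi)$. It therefore suffices to show that $\dim(Y\setminus\Lambda)\ge2r-1$. Suppose that this fails.

Let $\Delta$ be a very ample Cartier divisor with support in $D$. Take $\Lambda'$ and $\alpha_1,\dots,\alpha_q$ as in Theorem A, and set
\[
\theta=\alpha_1\wedge\cdots\wedge\alpha_q,
\]
with $\theta=1$ if $q=0$. Cut $Y$ by $2r-1$ general members of $|\Delta|$. The intersection misses $Y\setminus\Lambda$, so it is a smooth projective subvariety $Z\subset\Lambda$ of pure dimension $q+1$. By generality, $T_zZ+F_z=T_z\Lambda$ at some point $z\in Z$. Hence $\theta$ restricts to a non-zero holomorphic $q$-form on the preimage $Z'\subset\Lambda'$ of $Z$. The class $c=c_1(\Delta)$ is ample on $Z'$, so the hard Lefschetz theorem gives
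\begin{equation}\label{eq:HL}
c\wedge\theta\ne0\quad\mbox{in }H^1(Z',\Omega^{q+1}).
\end{equation}

We show that $c\wedge\theta$ already vanishes in $H^1(\Lambda',\Omega^{q+1})$. Let $u_a$ be local equations of $\Delta$, so that $c$ is represented by the cocycle $d\log(u_a/u_b)$. The $u_a$ are local units, so the vector fields $H_{\log u_a}$ are regular and tangent to $\Lambda$.

Let $\sigma$ be the Poisson bivector field on $\Lambda'$. Since $\sigma^r$ trivializes $\det F$ and $\theta$ trivializes $\det N^*$, there is a volume form $\nu$ on $\Lambda'$ with $\iota_{\sigma^r}\nu=\theta$. For any $1$-form $\zeta$ we have
\[
\sigma^\sharp(\zeta)\wedge\sigma^{r-1}=\tfrac1r\,\iota_\zeta\sigma^r,\qquad \iota_{(\iota_\zeta\sigma^r)}\nu=\pm\,\zeta\wedge\theta.
\]
So the regular $(q+1)$-forms $\phi_a=\iota_{H_{\log u_a}\wedge\sigma^{r-1}}\,\nu$ satisfy
\[
\phi_a-\phi_b=\pm\tfrac1r\,d\log(u_a/u_b)\wedge\theta.
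\]
Thus $c\wedge\theta$ is a coboundary, contradicting \eqref{eq:HL}.

Finally, $D$ is an anticanonical divisor. If $X$ is Fano, a multiple of $D$ is therefore an ample Cartier divisor. \qed

\section{Examples}

\subsection{$\TT$-log-symplectic examples}

\begin{example}\label{ex:LM}
Let $\pi$ be a $\TT$-invariant polynomial Poisson structure on $\CC^n$ whose log-canonical term $\pi_0$ is $\TT$-log-symplectic. Let $\mathsf W$ be the set of non-zero $(\CC^\times)^n$-weights of its monomial terms. Assume Property (W0) of \cite{LM}: no non-empty sum of elements of $\mathsf W$ lies in $(\ZZ_{\ge0})^n$.

By Ville's theorem of the alternative, there is $a\in(\mathbb Q_{>0})^n$ with $a\cdot w<0$ for all $w\in\mathsf W$. Choose $\xi_1,\dots,\xi_s$ so that the Pfaffian of $\pi_0$ has coefficient $x_1\cdots x_n$. For the grading $\deg x_i=a_i$, the coefficient of the corresponding Pfaffian of $\pi$ then has top degree part $x_1\cdots x_n$. Hence this coefficient is squarefree, and $\pi$ is $\TT$-log-symplectic. Theorems A and B thus apply to all the algebraic deformations constructed in \cite{LM}, whether or not they are iterated Poisson-Ore extensions. \hfill$\diamond$
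\end{example}

\begin{example}\label{ex:infinite}
Let $X=\CC^4\times(\CC\setminus\{0,1\})$, with coordinates $x_1,\dots,x_4,z$. Define regular functions $f,g$ by
\[
x_1x_2=f+zg,\qquad x_3x_4=f+g.
\]
Let $\pi$ be log-canonical in the rational coordinates $x_1,x_3,f,g,z$, with non-zero brackets
\[
\{z,x_1\}=zx_1,\qquad\{z,x_3\}=-zx_3,\qquad\{g,x_3\}=gx_3.
\]
Then $\pi$ is regular on $X$. Indeed,
\[
\{x_1,x_2\}=-zg,\qquad\{x_3,x_4\}=-g,\qquad\{z,x_2\}=-zx_2,\qquad\{z,x_4\}=zx_4,
\]
and $x_1,x_2$ Poisson commute with $x_3,x_4$.

Let $\TT=(\CC^\times)^2$ act with generators $\xi=\sum x_i\partial_{x_i}$ and $x_3\partial_{x_3}-x_4\partial_{x_4}$. The coefficient of $\pi^2\wedge\xi$ is a non-zero multiple of $z(1-z)fg$. The divisors $\{f=0\}$ and $\{g=0\}$ are normal, $H_{\log f}=0$, and $H_{\log g}=x_3\partial_{x_3}-x_4\partial_{x_4}$. So Theorems B and C apply. Each point $(0,z)$ is a $\TT$-leaf, so the finiteness hypothesis of \cite{Go} fails. \hfill$\diamond$
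\end{example}

\subsection{Non-reduced Pfaffians}

\begin{example}\label{ex:sharp}
By \cite[\S\S4--5]{BLLM}, there are a three dimensional affine domain $R$ and a derivation $\delta$ with the following property. In the Poisson algebra $R[t]$, with $\{R,R\}=0$ and $\{t,a\}=\delta(a)$ for $a\in R$, the zero ideal is rational but not locally closed. This persists after inverting a non-zero element of $R$. So we may assume that $R$ is smooth and that ${\rm Der}(R)$ has a basis $\delta_1=\delta,\delta_2,\delta_3$.

Let $R[p_1,p_2,p_3]$ be the coordinate ring of the cotangent bundle, where $p_i$ is the symbol of $\delta_i$. Take its Poisson tensor product with $\CC[x,y]$, where $\{y,x\}=x$. Put $t=p_1$, $z_2=xp_2$ and $z_3=xp_3$. The brackets $\{p_i,p_j\}$ are linear in the $p_k$, so
\[
A=R[t,z_2,z_3,x,y]
\]
is a Poisson subalgebra. It is smooth and generically symplectic, and its Pfaffian is $x^3$ up to a unit. The ideal $P=(x,z_2,z_3,y)$ is Poisson, and $A/P\cong R[t]$ as Poisson algebras. So $P$ is rational but not locally closed, and the reducedness hypothesis cannot be dropped from Theorem B. \hfill$\diamond$
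\end{example}

\begin{remark}\label{rk:limit}
The construction of Example~\ref{ex:sharp} works for any non-zero derivation $\delta$. Thus, without reducedness, a Poisson subvariety can carry a foliation with arbitrary transverse structure. The form $\theta$ used in the proof of Theorem D need not exist in that case, so our method does not give Bondal's conjecture in general. \hfill$\diamond$
\end{remark}

\end{document}
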